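\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\operatorname{SL}}

\title{Lattices whose Voronoi tessellation needs $2^{n/2-o(n)}$ colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
{\sc Abstract.}
The chromatic number $\chi(L)$ of a lattice $L$ is the least number of colours
needed for its Voronoi cells if cells with a common facet receive different
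colours. We show that
$$\chi(L)\geq 2^{\,n/2-O(n^{6/7}\log n)}$$
for all $n$-dimensional lattices outside a set of Haar probability at most
$1/(n-1)$. This improves the lower bound $2^{(0.099-o(1))n}$ of Dutour
Sikiri\'c, Madore, Moustrou and Vallentin for the largest chromatic number in
dimension $n$. No bound for sphere packings is used. Instead we prove that, in a
lattice without dense sublattices of small rank, a colour class has only few
points in any ball of a suitable radius. The tool is a closure operation defined
by the determinants of sublattices.
}

\section{Introduction}

The Voronoi cells of a lattice $L$ in Euclidean $n$-space form a face-to-face
tiling. Dutour Sikiri\'c, Madore, Moustrou and Vallentin \cite{DMMV} introduced
the corresponding map colouring problem: the \emph{chromatic number} $\chi(L)$
is the least number of colours for which cells with a common facet can be
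coloured differently. They computed it for the root lattices, their duals and
the Leech lattice, in particular
$$\chi(E_8)=2^4,\qquad \chi(\Lambda_{24})=2^{12},$$
and they studied the growth of
$$\chi_n:=\max\{\chi(L)\mid L\subset\RR^n \mbox{ a lattice}\}.$$
Colouring by the classes modulo $2L$ gives $\chi_n\leq 2^n$. Their lower bound
comes from sphere packings. If $\lambda$ is the length of a shortest non-zero
vector, then lattice points of the same colour have distance at least
$\sqrt2\lambda$, whence
\begin{equation}\label{packing}
\chi(L)\geq 2^{n/2}\,\frac{\Delta(L)}{\Delta_n}.
\end{equation}
Here $\Delta(L)$ is the packing density of $L$ and $\Delta_n$ is the largest
density of any sphere packing in $\RR^n$. The Minkowski-Hlawka theorem and the
Kabatiansky-Levenshtein bound \cite{KL} then yield
$$2^{(0.099-o(1))n}\leq\chi_n\leq 2^n .$$
Every improvement of the upper bound for $\Delta_n$ improves the left hand side.
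The limit of this approach is the exponent $1/2$, and to attain it one would have
to know that lattices are optimal sphere packings up to a factor $2^{o(n)}$.

We obtain the exponent $1/2$ unconditionally, and for most lattices.
By Theorem \ref{main} there is an absolute constant $C$ such that, for large $n$,
a Haar random lattice satisfies
$$\chi(L)\geq 2^{\,n/2-Cn^{6/7}\log n}$$
with probability at least $1-1/(n-1)$. More precisely, every colour class has
density at most the inverse of this number. The same bound holds for suitable
integral lattices. We do not determine the exponential growth rate of $\chi_n$:
the gap between the exponents $1/2$ and $1$ remains. Section \ref{cliques} shows
that sets of pairwise adjacent cells, like \eqref{packing}, cannot give an
exponent larger than $1/2$.

To describe the proof, scale a random lattice so that its covolume is about the
volume of the unit ball. Then its sublattices of small rank have covolume at
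least $1$, and this is the only property we use. Two lattice points of the same
colour always have a \emph{witness}, a third lattice point in the ball of which
they span a diameter. If the two points have distance less than $2$, then the
witness has distance less than $1$ from the line through them, so adjoining it
to a sublattice tends to lower the covolume. This cannot happen too often. The
one exception is a witness that serves many pairs at once, and such a point sees
all these pairs under non-acute angles. In this way Theorem \ref{diameter} shows
that a monochromatic set of diameter $2-2\varepsilon$ has size polynomial in
$n$. The same then holds for the monochromatic subsets of a ball of radius
slightly less than $\sqrt2$, although such a ball contains about $2^{n/2}$
lattice points on average.

The passage to balls of radius $\sqrt2$ is the one of Blichfeldt's packing bound
\cite{Blichfeldt}. The submodularity of covolumes is due to Stuhler
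\cite{Stuhler}, see also Grayson \cite{Grayson}. Our closed subspaces are
modelled on the closures with respect to a submodular function used by Shelah
and Spencer \cite{ShelahSpencer} and by Hrushovski \cite{Hrushovski}. Adjoining
points until the remaining ones are almost independent is the idea of
correlation rounding, as in \cite{RT}.

\section{Preliminaries}

Throughout, $(\,,\,)$ is the standard inner product on $\RR^n$, $|x|$ is the
length of $x$, $V_n$ is the volume of the unit ball, and $\log$ is the natural
logarithm. The letter $L$ denotes a lattice of full rank in $\RR^n$.

\subsection{The Voronoi graph}

Two points of $L$ are \emph{adjacent} if their Voronoi cells have a common
facet. A subset of $L$ is \emph{independent} if no two of its points are
adjacent. So $\chi(L)$ is the least number of independent sets that cover $L$.

\begin{theorem}[Voronoi, see \cite{CS}]\label{voronoi}
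Distinct points $x,y\in L$ are adjacent if and only if $\pm(x-y)$ are the only
shortest vectors in $x-y+2L$.
\end{theorem}

\begin{definition}
A \emph{witness} for two distinct points $x,y\in L$ is a point
$z\in L\setminus\{x,y\}$ with
$$|2z-x-y|\leq|x-y|,\quad\mbox{equivalently}\quad (x-z,y-z)\leq0 .$$
\end{definition}

\begin{remark}\label{witness}
The elements of $x-y+2L$ are the vectors $2z-x-y$ with $z\in L$. Hence $x$ and
$y$ are non-adjacent if and only if they have a witness. If $z$ is a witness,
then so is $x+y-z$.
\end{remark}

\subsection{Covolumes of sublattices}

For a lattice $M$ of any rank let $d(M)$ be its covolume in its real span
$\RR M$, that is, the square root of the determinant of a Gram matrix. We put
$d(\{0\}):=1$.

\begin{lemma}\label{orth}
Let $M_1,M_2$ be lattices with $\RR M_1\cap\RR M_2=\{0\}$, and let $M$ be a
lattice that contains $M_1\oplus M_2$ with finite index.
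\begin{itemize}
\item[(a)] $d(M)\leq d(M_1)d(M_2)$.
\item[(b)] If $d(M)>e^{-\eta}d(M_1)d(M_2)$ for some $0<\eta<\log2$, then
$M=M_1\oplus M_2$ and
$$|(u,v)|\leq\sqrt{2\eta}\,|u|\,|v|\quad\mbox{for all } u\in M_1,\ v\in M_2 .$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $s_1,\ldots,s_r\in(0,1]$ be the singular values of the orthogonal projection
$\RR M_2\to(\RR M_1)^\perp$. Then
$$d(M)=\frac{s_1\cdots s_r}{[M:M_1\oplus M_2]}\,d(M_1)d(M_2),$$
which gives (a). In the situation of (b) the index is less than $2$ and all
$s_i$ exceed $e^{-\eta}$. So the component of $v\in M_2$ in $\RR M_1$ has squared
length at most $(1-e^{-2\eta})|v|^2\leq2\eta|v|^2$.
\end{proof}

An \emph{$L$-subspace} is a subspace $U\leq\RR^n$ spanned by vectors of $L$. Sums
and intersections of $L$-subspaces are $L$-subspaces. We write
$d(U):=d(L\cap U)$, and denote by $p_U$ and $\pi_U$ the orthogonal projections
onto $U$ and $U^\perp$.

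\begin{lemma}[cf.\ \cite{Stuhler}, \cite{Grayson}]\label{covol}
Let $U$ and $W$ be $L$-subspaces.
\begin{itemize}
\item[(a)] If $U\subseteq W$, then $\pi_U(L\cap W)$ is a lattice of covolume
$d(W)/d(U)$.
\item[(b)] If $z\in L\setminus U$, then $d(U+\RR z)\leq d(U)\,|\pi_U(z)|$.
\item[(c)] $d(U+W)\,d(U\cap W)\leq d(U)\,d(W)$.
\item[(d)] Only finitely many $L$-subspaces have covolume below a given bound.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) extend a basis of $L\cap U$ to a basis of $L\cap W$. Part (b) follows
from (a). For (c) apply Lemma \ref{orth} (a) to the images of $L\cap U$,
$L\cap W$ and $L\cap(U+W)$ under $\pi_{U\cap W}$. Finally, a $k$-dimensional
$L$-subspace $U$ is determined by the exterior product of a basis of $L\cap U$,
which is a vector of length $d(U)$ in the lattice $\bigwedge^kL$.
\end{proof}

\begin{definition}
For a positive integer $K$ we call $L$ \emph{$K$-sparse} if $d(M)\geq1$ for all
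sublattices $M\subseteq L$ of rank at most $K$.
\end{definition}

In particular, distinct points of a $K$-sparse lattice have distance at least $1$.

\subsection{Finite point sets}

\begin{lemma}\label{acute}
Let $Y\subset\RR^n$ be finite and non-empty, and let $z\in\RR^n$. Then there is
some $x\in Y$ such that $(x-z,y-z)>0$ for at least $|Y|/(2n+1)-1$ points
$y\in Y\setminus\{x\}$.
\end{lemma}

\begin{proof}
Join distinct $x,y\in Y$ if $(x-z,y-z)>0$, and let $\delta$ be the maximal degree
of this graph. Choosing points greedily we find at least $|Y|/(\delta+1)$ points
no two of which are joined. A set of non-zero vectors in $\RR^n$ with pairwise
non-positive inner products has at most $2n$ elements \cite{Rankin}. Allowing for
the point $z$ itself, we get $|Y|/(\delta+1)\leq2n+1$.
\end{proof}

\begin{lemma}\label{ball}
Let $0<\varepsilon<1/2$, $k:=\lceil1/\varepsilon\rceil$, and let $N$ be a positive
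integer. Any set of $N^k$ points in a closed ball of radius$\sqrt2(1-2\varepsilon)$ contains $N$ points with mutual distances at most
$2-2\varepsilon$.
\end{lemma}

\begin{proof}
Join two points if their distance exceeds $2-2\varepsilon$. If $x_1,\ldots,x_k$
were pairwise joined and $c$ is the centre of the ball, then
$$2k(k-1)(1-\varepsilon)^2<\sum_{i<j}|x_i-x_j|^2\leq k\sum_i|x_i-c|^2
\leq2k^2(1-2\varepsilon)^2 .$$
As $1-2\varepsilon\leq(1-\varepsilon)^2$, this gives $1-1/k<1-\varepsilon$,
contrary to the choice of $k$. So the graph has no clique of size $k$. By
\cite{ErdosSzekeres}, such a graph with at least $\binom{N+k-2}{k-1}$ vertices
has $N$ vertices no two of which are joined. This binomial coefficient is at most
$N^k$.
\end{proof}

\section{Constants and closed subspaces}\label{setup}

In this section and the next one we fix $0<\varepsilon\leq1/10$.

\begin{notation}\label{const}
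\begin{itemize}
\item[(a)] We put
$$\gamma:=\frac{\varepsilon}{4},\quad \kappa:=\frac{\varepsilon}{20},\quad
\eta:=\frac{\kappa^2}{2}=\frac{\varepsilon^2}{800},\quad
T:=\Big\lceil\frac1\eta\Big\rceil,\quad
K:=\Big\lceil\frac{10^4}{\varepsilon^3}\Big\rceil .$$
Then $\eta<\gamma$ and $3T/\gamma+1\leq K$.
\item[(b)] $L\subset\RR^n$ is a $K$-sparse lattice, and $\cS$ is the set of
$L$-subspaces of dimension at most $K$.
\item[(c)] For any $L$-subspace $U$ let
$$g(U):=\log d(U)+\gamma\dim U,\qquad h(U):=\log d(U)+2\gamma\dim U .$$
\end{itemize}
\end{notation}

\begin{remark}\label{gh}
\begin{itemize}
\item[(a)] As $L$ is $K$-sparse, $\dim U\leq g(U)/\gamma$ for all $U\in\cS$.
\item[(b)] By Lemma \ref{covol} (c), $h(U+W)+h(U\cap W)\leq h(U)+h(W)$.
\item[(c)] By Lemma \ref{covol} (d), both $g$ and $h$ attain their minimum on every
non-empty subset of $\cS$.
\end{itemize}
\end{remark}

\begin{definition}\label{closed}
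A subspace $U\in\cS$ is \emph{closed} if $g(W)\geq g(U)$ for all $W\in\cS$ that
contain $U$. If $U$ is closed with $g(U)\leq T$, then the \emph{cost} of $y\in L$
over $U$ is
$$D(U,y):=\min\{h(W)-h(U)\mid W\in\cS,\ U+\RR y\subseteq W\}.$$
We denote by $U_y$ a fixed subspace $W$ that attains this minimum.
\end{definition}

The cost is well defined, since $U+\RR y\in\cS$ by Remark \ref{gh} (a). The zero
subspace is closed. We use two functions because a closed subspace $U$ then
satisfies the stronger inequality
\begin{equation}\label{strict}
h(W)-h(U)\geq\gamma(\dim W-\dim U)\quad\mbox{for all } W\in\cS
\mbox{ with } U\subseteq W .
\end{equation}

\begin{lemma}\label{cost}
Let $U$ be closed with $g(U)\leq T$, and let $y\in L$ with $|y|\leq2$. Then
$$0\leq D(U,y)<1\quad\mbox{and}\quad g(U_y)<g(U)+1 .$$
\end{lemma}

\begin{proof}
The cost is non-negative by \eqref{strict}. It is zero if $y\in U$. Otherwise
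Lemma \ref{covol} (b) gives
$D(U,y)\leq h(U+\RR y)-h(U)\leq\log2+2\gamma<1$. Moreover
$g(U_y)-g(U)\leq h(U_y)-h(U)=D(U,y)$.
\end{proof}

After projecting along a closed subspace, vectors of squared length at most
$2-3\varepsilon$ are shortest in their class modulo $2$, with a margin.

\begin{lemma}\label{plane}
Let $U$ be closed with $g(U)\leq T$. Let $a,u\in\pi_U(L)$ with
$|a|^2\leq2-3\varepsilon$ and $u\notin\{0,a\}$. Then
$$|2u-a|^2\geq|a|^2+\varepsilon .$$
\end{lemma}

\begin{proof}
If $M\subseteq\pi_U(L)$ is a sublattice of rank $r\leq2$, then
$W:=U\oplus\RR M$ lies in $\cS$, and $d(W)\leq d(U)d(M)$ by Lemma \ref{covol} (a).
Since $U$ is closed, we get $d(M)\geq e^{-\gamma r}$.

Suppose that $a$ and $u$ are linearly independent. Then $u$ has distance at least
$e^{-2\gamma}/|a|$ from the line $\RR a$, so
$$|2u-a|^2\geq\frac{4e^{-4\gamma}}{|a|^2}\geq2e^{-\varepsilon}
\geq2-2\varepsilon\geq|a|^2+\varepsilon .$$
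Otherwise $u$ and $u-a$ are parallel non-zero vectors of $\pi_U(L)$, each of
length at least $e^{-\gamma}>0.9$. If they had opposite directions, then
$|a|=|u|+|u-a|>1.8$, which is false. Therefore
$|2u-a|^2-|a|^2=4(u,u-a)>3$.
\end{proof}

\section{Independent sets in sparse lattices}

\subsection{A non-adjacent pair lowers the cost}

Let $U$ be closed with $g(U)\leq T-1$, and let $x\in L$ with $|x|\leq2$. Among the
members of $\cS$ that contain $U_x$ we choose one with minimal value of $g$ and
call it $U[x]$. Then $U[x]$ is closed, and by Lemma \ref{cost}
\begin{equation}\label{growth}
g(U[x])\leq g(U_x)<g(U)+1\leq T .
\end{equation}

\begin{proposition}\label{decrement}
Let $U$ be closed with $g(U)\leq T-1$, and write $p:=p_U$, $\pi:=\pi_U$. Let
$x,y\in L$ be distinct non-adjacent points of length at most $2$ such that
\begin{itemize}
\item[(i)] $|x-y|\leq2-2\varepsilon$,
\item[(ii)] $|p(x)-p(y)|\leq\kappa$ and
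$\big||\pi(x)|^2-|\pi(y)|^2\big|\leq\kappa$,
\item[(iii)] no witness for $x,y$ has distance less than $1/8$ from $p(x)$.
\end{itemize}
Then $D(U[x],y)\leq D(U,y)-\eta$.
\end{proposition}

\begin{proof}
By Lemma \ref{cost}, \eqref{growth} and Remark \ref{gh} (a), each of $U_x$, $U_y$,
$U[x]$ has dimension at most $T/\gamma$. So all $L$-subspaces occurring below have
dimension at most $3T/\gamma+1$ and lie in $\cS$. Put
$$W:=U_x+U_y,\qquad H:=h(U_x)+h(U_y)-h(U).$$

\emph{Step 1. It suffices to find an $L$-subspace $W'\supseteq W$ with
$\dim W'\leq\dim W+1$ and $h(W')\leq H-\eta$.}
Indeed, $U[x]\cap W'$ contains $U+\RR x$, so $h(U[x]\cap W')\geq h(U_x)$ by the
choice of $U_x$. With Remark \ref{gh} (b) we obtain
\begin{align*}
D(U[x],y)&\leq h(U[x]+W')-h(U[x])\leq h(W')-h(U[x]\cap W')\\
&\leq H-\eta-h(U_x)=D(U,y)-\eta .
\end{align*}
From now on we assume that there is no such $W'$, and derive a contradiction. In
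particular $h(W)>H-\eta$.

\emph{Step 2. The lattice $\pi(L\cap W)$ splits almost orthogonally.}
By Remark \ref{gh} (b),
$$h(U_x\cap U_y)\leq h(U_x)+h(U_y)-h(W)<h(U)+\eta .$$
As $\eta<\gamma$, inequality \eqref{strict} forces $U_x\cap U_y=U$. Consequently
$h(W)\leq H$. Consider
$$M_1:=\pi(L\cap U_x),\quad M_2:=\pi(L\cap U_y),\quad M:=\pi(L\cap W).$$
Then $\RR M=\RR M_1\oplus\RR M_2$. The dimensions cancel in the inequality
$h(W)>H-\eta$, which by Lemma \ref{covol} (a) reads
$d(M)>e^{-\eta}d(M_1)d(M_2)$. Since $\sqrt{2\eta}=\kappa$, Lemma \ref{orth} (b)
shows that $M=M_1\oplus M_2$ and
\begin{equation}\label{almost}
(1-\kappa)(|u|^2+|v|^2)\leq|u+v|^2\leq(1+\kappa)(|u|^2+|v|^2)
\end{equation}
for all $u\in M_1$ and $v\in M_2$.

Let $a:=\pi(x)\in M_1$, $b:=\pi(y)\in M_2$ and $s:=|a|^2+|b|^2$. From (i) and
\eqref{almost} we get
$$s\leq\frac{4(1-\varepsilon)^2}{1-\kappa}
\leq4(1-1.9\,\varepsilon)(1+0.1\,\varepsilon)\leq4-7.2\,\varepsilon .$$
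Together with (ii) this yields
\begin{equation}\label{short}
\max\{|a|^2,|b|^2\}\leq\frac{s+\kappa}{2}\leq2-3\varepsilon .
\end{equation}

\emph{Step 3. Every witness lies in $W$.}
Let $z$ be a witness for $x,y$. By (i) it has distance at most $1-\varepsilon$
from the point $(x+y)/2\in W$. If $z\notin W$, then Lemma \ref{covol} (b) gives
$$h(W+\RR z)\leq h(W)+\log(1-\varepsilon)+2\gamma
\leq H-\frac\varepsilon2\leq H-\eta ,$$
which was excluded in Step 1.

\emph{Step 4. The position of a witness.}
By Remark \ref{witness} there is a witness $z$, and by Steps 2 and 3 we may write
$\pi(z)=u+v$ with $u\in M_1$, $v\in M_2$. Put
$$E:=\big(|2u-a|^2-|a|^2\big)+\big(|2v-b|^2-|b|^2\big).$$
By \eqref{short} and Lemma \ref{plane}, the first summand is $0$ if $u\in\{0,a\}$
and at least $\varepsilon$ otherwise. The same holds for the second summand and
$v\in\{0,b\}$. We split both sides of $|2z-x-y|^2\leq|x-y|^2$ according to
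$\RR^n=U\perp U^\perp$ and use (ii) and \eqref{almost}:
$$|p(2z-x-y)|^2+(1-\kappa)(s+E)\leq\kappa^2+(1+\kappa)s .$$
As $s\leq4$, it follows that
$$|p(2z-x-y)|^2+(1-\kappa)E\leq9\kappa<(1-\kappa)\varepsilon .$$
Hence $E<\varepsilon$, so $\pi(z)\in\{0,a,b,a+b\}$. Furthermore $\kappa\leq1/200$,
so $|p(2z-x-y)|\leq3\sqrt\kappa<0.22$, and (ii) implies
$$|p(z-x)|<\frac18,\qquad|p(z-y)|<\frac18 .$$

If $\pi(z)=a$, then $|z-x|<1/8$ and therefore $z=x$. Likewise $\pi(z)=b$ gives
$z=y$. Neither is allowed for a witness. If $\pi(z)=0$, then
$|z-p(x)|=|p(z-x)|<1/8$, contrary to (iii). If $\pi(z)=a+b$, then the witness
$z':=x+y-z$ lies in $U$ and $|z'-p(x)|=|p(y-z)|<1/8$, again contrary to (iii).
\end{proof}

\subsection{Independent sets of diameter less than $2$}

Put
$$Q:=(2n+1)\Big\lceil\frac{161}{\varepsilon}\Big\rceil^{K}.$$

\begin{theorem}\label{diameter}
An independent subset of the $K$-sparse lattice $L$ of diameter at most
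$2-2\varepsilon$ has fewer than $(2Q)^T$ elements.
\end{theorem}

\begin{proof}
Suppose that $X$ is such a set with $|X|\geq(2Q)^T$. After a translation we may
assume that $0\in X$, so all points of $X$ have length at most $2$. For
$j=0,\ldots,T$ we construct a closed subspace $U_j$ and a subset $Y_j\subseteq X$
such that
\begin{equation}\label{induction}
g(U_j)\leq j,\quad|Y_j|\geq(2Q)^{T-j},\quad
D(U_j,y)<1-j\eta\ \mbox{ for all } y\in Y_j .
\end{equation}
For $j=T$ this gives a point of negative cost, contradicting Lemma \ref{cost}.

By Lemma \ref{cost} we may start with $U_0:=\{0\}$ and $Y_0:=X$. Assume that
\eqref{induction} holds for some $j<T$, and let $p$ and $\pi$ be the orthogonal
projections onto $U_j$ and $U_j^\perp$. We have $\dim U_j\leq K-1$. By the usual
volume argument, the ball of radius $2$ in $U_j$ is covered by at most
$(1+8/\kappa)^{K-1}$ balls of radius $\kappa/2$. The interval $[0,4]$ is covered
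by at most $1+4/\kappa$ intervals of length $\kappa$. Since
$1+8/\kappa\leq161/\varepsilon$, there is a subset $Y\subseteq Y_j$ with
$$|Y|\geq(2n+1)\,|Y_j|/Q$$
any two points of which satisfy condition (ii) of Proposition \ref{decrement}.

Fix $c\in p(Y)$. At most one point of $L$ has distance less than $1/4$ from $c$.
Let $z_0$ be this point if it exists, and put $z_0:=c$ otherwise. By Lemma
\ref{acute} there is some $x\in Y$ for which
$$Y_{j+1}:=\{y\in Y\setminus\{x\}\mid(x-z_0,y-z_0)>0\}$$
has cardinality
$$|Y_{j+1}|\geq|Y_j|/Q-1\geq2(2Q)^{T-j-1}-1\geq(2Q)^{T-j-1}.$$
Put $U_{j+1}:=U_j[x]$. It is closed, and $g(U_{j+1})\leq j+1$ by \eqref{growth}.

Let $y\in Y_{j+1}$. A witness for $x,y$ at distance less than $1/8$ from $p(x)$
would have distance less than $1/8+\kappa<1/4$ from $c$, so it would be $z_0$.
This is impossible because $(x-z_0,y-z_0)>0$. Thus Proposition \ref{decrement}
applies and gives $D(U_{j+1},y)\leq D(U_j,y)-\eta<1-(j+1)\eta$.
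\end{proof}

\subsection{The density of a colour class}

Let $B(c,t)$ be the closed ball with centre $c$ and radius $t$. The
\emph{upper density} of $A\subseteq L$ is
$$\overline\delta(A):=\limsup_{t\to\infty}
\frac{|A\cap B(0,t)|}{|L\cap B(0,t)|}.$$

\begin{theorem}\label{sparse}
Let $0<\varepsilon\leq1/10$, let $K$, $T$, $Q$ be as above, and let
$L\subset\RR^n$ be $K$-sparse. Put
$$\beta:=\frac{V_n}{d(L)}\cdot
\frac{2^{n/2}(1-2\varepsilon)^n}{(2Q)^{T\lceil1/\varepsilon\rceil}} .$$
Then $\overline\delta(A)\leq1/\beta$ for every independent set $A\subseteq L$. In
particular $\chi(L)\geq\beta$.
\end{theorem}

\begin{proof}
Let $R:=\sqrt2(1-2\varepsilon)$ and $P:=(2Q)^{T\lceil1/\varepsilon\rceil}$. By
Theorem \ref{diameter} and Lemma \ref{ball}, every ball of radius $R$ contains
fewer than $P$ points of $A$. Integrating over the centres we find
$$|A\cap B(0,t)|\;V_nR^n\leq\int_{B(0,t+R)}|A\cap B(c,R)|\,dc
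\leq P\,V_n(t+R)^n .$$
Since $|L\cap B(0,t)|\sim V_nt^n/d(L)$ as $t\to\infty$, this gives
$\overline\delta(A)\leq P\,d(L)/(V_nR^n)=1/\beta$. The upper densities of the
classes of a colouring add up to at least $1$.
\end{proof}

\section{Random lattices}

Let $\mu_n$ be the invariant probability measure on the space
$\SL_n(\RR)/\SL_n(\ZZ)$ of lattices of covolume $1$. We use the mean value
theorem in the following form.

\begin{theorem}[\cite{Siegel}, \cite{Rogers}, \cite{Schmidt}]\label{mean}
Let $1\leq k<n$ and let $\mathcal B\subseteq(\RR^n)^k$ be a Borel set. The mean
number, with respect to $\mu_n$, of linearly independent $k$-tuples in
$L^k\cap\mathcal B$ equals $\vol(\mathcal B)$.
\end{theorem}

\subsection{Most lattices are sparse}

The next estimate is a standard first moment computation. We include it because
we need it uniformly in $K$.

\begin{proposition}\label{random}
Let $1\leq K<n$ and define $\alpha>0$ by $V_n\alpha^n=n^{-K-1}$. With
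$\mu_n$-probability at least $1-1/(n-1)$ the lattice $\alpha^{-1}L$ is $K$-sparse.
\end{proposition}

\begin{proof}
For linearly independent $v_1,\ldots,v_k\in\RR^n$ write
$v_i=v_i^*+\sum_{j<i}m_{ij}v_j^*$ for the Gram-Schmidt decomposition, and put
$b_i:=|v_i^*|$ and $d_j:=b_1\cdots b_j$, with $d_0:=1$. Let $\mathcal B_k$ be the
set of such tuples with
$$|m_{ij}|\leq\tfrac12\ \ (j<i),\qquad
d_j\leq(\sqrt k\,\alpha)^j\ \ (j<k),\qquad d_k\leq\alpha^k .$$

Suppose that $\alpha^{-1}L$ is not $K$-sparse. Let $k\leq K$ be minimal such that
$L$ has a sublattice $M$ of rank $k$ with $d(M)<\alpha^k$. Choose a
Korkine-Zolotarev basis $v_1,\ldots,v_k$ of $M$. This means that
$|m_{ij}|\leq1/2$ and that $v_i^*$ is a shortest non-zero vector in the projection
of $M$ orthogonal to $v_1,\ldots,v_{i-1}$. By the minimality of $k$ we have
$d_{i-1}\geq\alpha^{i-1}$ for $i\leq k$, so Minkowski's theorem gives
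$$b_i\leq\sqrt k\,(d_k/d_{i-1})^{1/(k-i+1)}\leq\sqrt k\,\alpha .$$
Hence $(v_1,\ldots,v_k)\in\mathcal B_k$. By Theorem \ref{mean}, the probability
that $\alpha^{-1}L$ is not $K$-sparse is at most
$\sum_{k\leq K}\vol(\mathcal B_k)$.

For fixed $v_1,\ldots,v_{i-1}$, the component of $v_i$ in their span ranges over a
box of volume $d_{i-1}$. For $v_i^*$ we use polar coordinates in dimension
$n-i+1$. Moreover
$$\prod_{i=1}^kd_{i-1}\,b_i^{\,n-i+1}=d_k^{\,n-k+1}\prod_{j<k}d_j^2 ,$$
and the substitution $(\log b_i)_i\mapsto(\log d_i)_i$ has determinant $1$. With
$c_k:=\prod_{i=1}^k(n-i+1)V_{n-i+1}$ we therefore obtain
$$\vol(\mathcal B_k)=c_k\int_0^{\alpha^k}t^{\,n-k}\,dt\;
\prod_{j=1}^{k-1}\int_0^{(\sqrt k\,\alpha)^j}t\,dt
\ \leq\ c_k\,k^{k(k-1)/2}\alpha^{kn}.$$
The unit ball of $\RR^m$ contains a double cone over the unit ball of
$\RR^{m-1}$, so $V_{m-1}\leq mV_m$. Thus $c_k\leq n^{k(k+1)/2}V_n^k$ and
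$$\vol(\mathcal B_k)\leq n^{k^2}(V_n\alpha^n)^k\leq n^{-k}.$$
The sum of these bounds is less than $1/(n-1)$.
\end{proof}

\subsection{The chromatic number}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all
sufficiently large $n$. With $\mu_n$-probability at least $1-1/(n-1)$, every
independent subset of $L$ has upper density at most $2^{-n/2+Cn^{6/7}\log n}$, and
$$\chi(L)\geq2^{\,n/2-Cn^{6/7}\log n}.$$
\end{theorem}

\begin{proof}
Take $\varepsilon:=n^{-1/7}$. In Notation \ref{const} we then have
$T=O(n^{2/7})$ and $K=O(n^{3/7})$. For large $n$ we have $\varepsilon\leq1/10$ and
$K<n$. By Proposition \ref{random}, with the stated probability the lattice
$L':=\alpha^{-1}L$ is $K$-sparse, and its covolume is
$d(L')=\alpha^{-n}=n^{K+1}V_n$. Since $\log(2Q)=O(n^{3/7}\log n)$, the number
$\beta$ of Theorem \ref{sparse} for $L'$ satisfies
\begin{align*}
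\log\beta&=\frac n2\log2+n\log(1-2\varepsilon)-(K+1)\log n
-T\lceil1/\varepsilon\rceil\log(2Q)\\
&=\frac n2\log2-O(n^{6/7}\log n).
\end{align*}
Scaling changes neither the Voronoi graph nor upper densities.
\end{proof}

\begin{corollary}
For all sufficiently large $n$ there is an integral lattice of dimension $n$ with
chromatic number at least $2^{\,n/2-O(n^{6/7}\log n)}$. In particular
$$\frac12\leq\liminf_{n\to\infty}\frac{\log_2\chi_n}{n}
\leq\limsup_{n\to\infty}\frac{\log_2\chi_n}{n}\leq1 .$$
\end{corollary}

\begin{proof}
Let $G$ be a Gram matrix of the $K$-sparse lattice $L'$ of the previous proof.
Choose a rational symmetric matrix $G'$ such that $G'-G$ and $(1+1/n)G-G'$ are
positive definite. Passing from $G$ to $G'$ does not decrease the covolume of any
sublattice, and it increases the covolume of the whole lattice by a factor less
than $2$. So Theorem \ref{sparse} applies to the lattice with Gram matrix $G'$,
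with at least half the previous value of $\beta$. A suitable multiple of this
lattice is integral. The upper bound is $\chi_n\leq2^n$.
\end{proof}

\section{Pairwise adjacent cells}\label{cliques}

The proof of Theorem \ref{main} does not produce a large set of pairwise adjacent
cells. Such sets cannot lead to a better exponent in any lattice.

\begin{proposition}
If $m$ points of a lattice $L\subset\RR^n$ are pairwise adjacent, then
$\binom m2\leq2^n-1$.
\end{proposition}

\begin{proof}
By Theorem \ref{voronoi}, the difference of two adjacent points is non-zero modulo
$2L$. So it is enough to show that different pairs $\{x,y\}\neq\{x',y'\}$ of the
given points have different differences modulo $2L$. Otherwise Theorem
\ref{voronoi} allows us to label the points so that $x-y=x'-y'=:v$, and then
$w:=x-x'\neq0$. The vectors $x-y'=v+w$ and $x'-y=v-w$ are congruent modulo $2L$,
and they are neither equal nor opposite. If both are non-zero, then both are
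differences of adjacent points, contradicting Theorem \ref{voronoi}. If one of
them is zero, then the other one is a difference of adjacent points that lies in
$2L$, which is again impossible.
\end{proof}

We do not know whether $\chi_n\geq2^{(1/2+c)n}$ for some $c>0$ and infinitely
many $n$.

\end{document}
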